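# Basis independence of quantum state texture as a probe of Ising phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The texture of the Ising ground state in the computational basis signals quantum phase transitions, and this signal has been claimed to persist in almost any basis. We prove basis independence for a class of bases specified by exponentially many free parameters. Their texture-less states need only have nonnegative amplitudes biased toward one ordering direction, and they may be disordered and volume-law entangled. For the Ising chain in a transverse and a nonnegative longitudinal field, such a change of basis alters the slopes of the rugosity per site by an explicit amount, bounded uniformly in the length $N$. We determine the sharp threshold in the transverse field above which this holds. In all these bases the critical slope is $(2\pi)^{-1}\ln N+O(1)$, and the slope across the first-order line grows exponentially above the threshold. For a stronger bias, basis independence holds for every homogeneous Ising ferromagnet, in any dimension. We also show that the claim fails without a restriction: some product bases produce a false transition, and Haar-random bases produce none.

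## I. Introduction

Quantifiers of entanglement and coherence are widely used to locate quantum phase transitions. When a quantifier depends on a basis, one must ask whether its singularities belong to the ground state or to the basis.

Quantum state texture, introduced by Parisio [1], is such a quantifier. Patra, Konar, Halder and Sen(De) [2] related it to other resource theories and proposed it as a probe of criticality. For the transverse-field Ising chain, they computed the ground-state rugosity in the computational basis and found a sharp feature in its derivative. With a longitudinal field, they observed the first-order transition numerically. They also stated, without proof, that almost any basis detects the transitions. Later studies treat the XXZ chain [3] and dynamical transitions [4] in particular bases.

The closest exact results concern product reference states. Wei *et al.* [5] computed overlaps with uniform real product states and derived the logarithmic divergence in the slope of the geometric entanglement. The classical counterpart is the free energy in a uniform boundary field, obtained by McCoy and Wu [6]. Amplitudes of spin patterns have been studied in Ref. [7]. These calculations require both the Hamiltonian and the reference state to be described by free fermions.

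Here we remove both requirements. We introduce *polarized bases*, which assume no locality, translation invariance or Gaussian structure. We prove that their rugosity per site differs from that of the computational basis by a function with uniformly bounded gradient. Every jump and every divergence of the slope is therefore common to all of them. Theorem 1 covers all homogeneous ferromagnets under a strong polarization. Theorem 2, our main result, covers arbitrarily weak polarization in the chain and has a sharp threshold.

The comparison of boundary conditions through correlation inequalities follows the approach of Refs. [8, 9]. Replacing a state by an imaginary-time shift of an ideal boundary state is the familiar extrapolation-length picture [10], which we turn into an inequality. The spectral expansion in Sec. IV has a field-theory counterpart in Ref. [11].

Section II defines the bases and proves a comparison lemma. Sections III and IV treat general ferromagnets and the chain, respectively. Section V examines other bases, and Sec. VI concludes. The free-fermion calculations are in the appendices.

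## II. Quantum texture and polarized bases

*Rugosity.* The texture-less state $|\phi\rangle$ of an orthonormal basis is the normalized sum of its vectors. Every unit vector is the texture-less state of some basis. For an $N$-qubit ground state $|\Psi\rangle$, the normalized rugosity is

$$r_\phi=-\frac1N\ln|\langle\phi|\Psi\rangle|^2 .$$

The computational basis has texture-less state $|+\rangle^{\otimes N}$, abbreviated $|+\rangle$, and rugosity $r_+$. The basis may depend on $N$ in any way, but it is held fixed when the fields vary.

*Models.* We consider

$$H=-\sum_{i<j}J_{ij}\sigma_i^x\sigma_j^x-g\sum_j\sigma_j^x-h\sum_j\sigma_j^z,\qquad J_{ij}\ge0,\quad h>0. \tag{1}$$

The couplings are *homogeneous*, meaning invariant under a group that acts transitively on the sites. Put $\ell=|g|+\sum_{j\ne i}J_{ij}$.

Amplitudes $\phi(s)=\langle s|\phi\rangle$ refer to the $\sigma^x$ eigenbasis, $s\in\{\pm1\}^N$. The operator $\sigma^z_j$ maps $s$ to the configuration $s^j$ with spin $j$ reversed. By the Perron–Frobenius theorem, the ground state is unique and $\Psi(s)>0$. We denote its energy by $\mathcal E$ and write $M(s)=\sum_js_j$.

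**Definition 1.** Let $0\le y\le1$. A basis, or its texture-less state, is *$y$-polarized* if

$$0\le\phi(s^j)\le y\,\phi(s)\quad\text{whenever } s_j=+1 .$$

Examples include all product states with Bloch vectors $(\cos\vartheta_j,0,\sin\vartheta_j)$ and arbitrary $0\le\tan(\vartheta_j/2)\le y$. The extremal one is

$$|\phi_y\rangle\propto(|+\rangle+y|-\rangle)^{\otimes N}.$$

More generally, take $\phi(s)\propto e^{bM(s)+W(s)}$, where $W$ is *any* real function that changes by at most $2w<2b$ under one spin flip. This state is $e^{-2(b-w)}$-polarized. The choice $W=w\sum_{j<N/2}s_js_{j+N/2}$ gives volume-law entanglement. For $y>0$, the class has nonempty interior in the real unit sphere of dimension $2^N-1$.

*Magnetization profiles.* Let $U_t=e^{-t(H-\mathcal E)}$. Every nonzero vector $\phi$ with nonnegative amplitudes defines probability distributions

$$\mu_t^\phi(s)=\frac{\langle\phi|U_t|s\rangle\,\Psi(s)}{\langle\phi|\Psi\rangle},\qquad t\ge0 .$$

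Write $\mu_t^\phi(W)$ for the mean of $W$, and set

$$m_\phi(t)=\frac{\mu_t^\phi(M)}N,\qquad D_\phi=\int_0^\infty[m_+(t)-m_\phi(t)]\,dt .$$

The integral converges because $\mu_t^\phi\to\Psi^2$ exponentially at fixed $N$.

**Lemma 1.** *Let $\phi$ be $y$-polarized. Let $\chi\neq0$ have nonnegative amplitudes with $\chi(s^j)\ge y\chi(s)$ whenever $s_j=+1$. If one spin flip changes $W$ by at most $2w$, then*

$$|\mu_t^+(W)-\mu_t^\phi(W)|\le wN[m_+(t)-m_\phi(t)]\le wN[m_+(t)-m_\chi(t)]. \tag{2}$$

*Moreover,*

$$0\le\partial_g(r_\phi-r_+)=2D_\phi\le2D_\chi,\qquad|\partial_h(r_\phi-r_+)|\le\frac{2\ell}hD_\chi . \tag{3}$$

*Proof.* Let $\vee$ and $\wedge$ denote the sitewise maximum and minimum. Consider the condition

$$P(\omega\vee\omega')\,P'(\omega\wedge\omega')\ge P(\omega)\,P'(\omega')\quad\text{for all }\omega,\omega'. \tag{4}$$

A function $P\ge0$ is *log-supermodular* if (4) holds with $P'=P$. We use two standard facts, neither of which needs strict positivity [12]. Summing out variables preserves log-supermodularity. If probability distributions satisfy (4), then $P\succeq P'$, meaning that every increasing function has at least as large a mean under $P$ as under $P'$.

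The Trotter formula expresses $\langle s|U_t|s'\rangle$ as a limit of sums over discrete paths with classical ferromagnetic Ising weights. These weights are log-supermodular. Hence $U_t|+\rangle$ is log-supermodular, and so is $\Psi$, which is proportional to its limit as $t\to\infty$.

Given $s,s'$, let $n$ count the sites with $s_j=-1$ and $s'_j=+1$. Then $\phi(s)\le y^n\phi(s\vee s')$ and $\chi(s\wedge s')\ge y^n\chi(s')$, so $(\phi,\chi)$ satisfies (4). Multiplying both by the path weight, and by $\Psi$ at the final time, preserves (4). Thus $\mu_t^\phi\succeq\mu_t^\chi$. The same argument with $y=0$ gives $\mu_t^+\succeq\mu_t^\phi$. Since $M$ and $wM\pm W$ are increasing, (2) follows.

For the perturbation $H-\epsilon W$, first-order perturbation theory gives $\partial_\epsilon\Psi=\int_0^\infty U_t(W-\langle W\rangle_\Psi)\Psi\,dt$. Therefore

$$\partial_\epsilon r_\phi=-\frac2N\int_0^\infty[\mu_t^\phi(W)-\langle W\rangle_\Psi]\,dt. \tag{5}$$

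Taking $W=M$ proves the first part of (3). Next take $W=\sum_{i<j}J_{ij}s_is_j+gM$, for which $w=\ell$. This perturbation has the same ground state as the replacement $h\to h/(1+\epsilon)$, so $\partial_\epsilon=-h\partial_h$. Equations (2) and (5) give the second part. ∎

The vector $\chi$ is used at a single point $(h,g)$, so it may depend on that point.

## III. Basis independence for general ferromagnets

**Theorem 1.** *For any homogeneous ferromagnet (1), put*

$$y_0=\frac{\sqrt{\ell^2+h^2}-\ell}{h},\qquad L=\frac{\ln(1+y_0^{-2})}{h(y_0-y)} .$$

*If $y<y_0$, every $y$-polarized basis satisfies*

$$0\le\partial_g(r_\phi-r_+)\le4L,\qquad|\partial_h(r_\phi-r_+)|\le4\ell L/h .$$

*Proof.* (1) *Bounds on the ground state.* Let $\mathcal E_+=\langle+|H|+\rangle$. The uniform product state with Bloch vector $(\cos\vartheta,0,\sin\vartheta)$ has energy at most $\mathcal E_++N[\ell(1-\cos\vartheta)-h\sin\vartheta]$. Minimizing over $\vartheta$ gives $\mathcal E_+-\mathcal E\ge Nhy_0$. The eigenvalue equation at $s=+$ and homogeneity then give $\Psi(+^j)/\Psi(+)\ge y_0$.

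Every positive log-supermodular $\chi$ satisfies

$$\frac{\chi(s^j)}{\chi(s)}\ge\frac{\chi(+^j)}{\chi(+)}\qquad(s_j=+1). \tag{6}$$

Hence $\Psi(s^j)\ge y_0\Psi(s)$ when $s_j=+1$. Reversing all spins and the sign of $g$ gives the same inequality when $s_j=-1$. If $s$ has $n$ minus spins, it follows that $\Psi(s)\le y_0^{-n}\Psi(+)$. Normalization yields $r_+\le\ln(1+y_0^{-2})$.

(2) *The comparison vector.* The function

$$F(t)=\frac1N\ln\langle+|e^{-t(H-\mathcal E_+)}|+\rangle$$

is convex and vanishes at zero. Keeping only the ground-state term gives $F(t)\ge hy_0t-r_+$. For $\chi=U_L|+\rangle$, homogeneity gives

$$h\,\frac{\chi(+^j)}{\chi(+)}=F'(L)\ge\frac{F(L)}L\ge hy_0-\frac{r_+}L\ge hy .$$

By (6), Lemma 1 applies to $\chi$.

(3) *The integral.* Since $m_\chi(t)=m_+(t+L)$, the integral telescopes:

$$D_\chi=\int_0^L[m_+(t)-m_+(\infty)]\,dt\le2L .$$

Substitution into (3) completes the proof. ∎

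**Remark.** The constants involve neither $N$ nor the spectral gap, and $g$ may have either sign. The theorem therefore holds at critical points and across first-order lines. In particular, the step at $g=0$ seen numerically in Ref. [2] has the same limiting height in all these bases.

## IV. Ising chain with transverse and longitudinal fields

We now take a periodic chain with even $N\ge4$ and nearest-neighbor couplings equal to one. The critical point is $(h,g)=(1,0)$, and the first-order line is $g=0$, $h<1$.

### A. The sharp range of basis independence

Let $\lambda_k=|h-e^{ik}|$ for $k\ne0$, and use the signed value $\lambda_0=1-h$. For a function $F$, define

$$\Sigma[F(\lambda)]=\sum_{e^{ikN}=-1}F(\lambda_k)-\sum_{e^{ikN}=1}F(\lambda_k),\qquad k\in(-\pi,\pi].$$

Both sums have $N$ terms, so $\Sigma$ annihilates constants. Put $\mathcal K=\{2\pi\nu/N:1\le\nu<N/2\}$ and, for $0\le y<1$,

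$$z=\frac{1-y}{1+y},\qquad\alpha=h-1+z^2(h+1),\qquad\beta=1-z^2 .$$

The identity

$$\alpha+\beta\lambda_k=(\lambda_k+h-1)+z^2(1+h-\lambda_k) \tag{7}$$

shows that $(\alpha+\beta\lambda_k)/2h$ lies on the segment joining $z^2$ to $1$. We can thus define

$$\Delta=\Sigma[\lambda],\qquad\kappa=\exp\!\left(-\tfrac12\Sigma[\ln(\alpha+\beta\lambda)]\right). \tag{8}$$

**Lemma 2.** *At $g=0$ there are weights $p_A>0$, indexed by $A\subseteq\mathcal K$, that sum to one, do not depend on $y$, and satisfy*

$$m_{\phi_y}(t)=\sum_Ap_A\Lambda_Ae^{-\omega_At}, \tag{9}$$

*where*

$$\omega_A=\Delta+4\sum_{k\in A}\lambda_k,\qquad\Lambda_A=\kappa\prod_{k\in A}\frac{\alpha-\beta\lambda_k}{\alpha+\beta\lambda_k}.$$

*Furthermore,*

$$D_{\phi_y}\ge\frac{1-\kappa}{N\Delta}, \tag{10}$$

*and (10) also holds for $y=1$ with $\kappa=0$.*

The lemma is proved in Appendices A and B. At $y=0$, every $\Lambda_A$ equals one.

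**Theorem 2.** *Let $0\le y<1$ and $h_y=2y/(1+y^2)$. For $g\ge0$ and $h>h_y$, every $y$-polarized basis satisfies*

$$0\le\partial_g(r_\phi-r_+)\le\xi,\qquad|\partial_h(r_\phi-r_+)|\le\frac{2+g}h\,\xi,\qquad\xi=\frac{h_y}{h-h_y}. \tag{11}$$

*The threshold is sharp. For $0<h<h_y$ and $g=0$, the quantity $\partial_g(r_{\phi_y}-r_+)$ grows exponentially with $N$.*

*Proof.* By Lemma 1 with $\chi=\phi_y$, Eq. (11) follows once we show $D_{\phi_y}\le\xi/2$. The case $y=0$ is trivial, so let $y>0$.

(1) *Reduction to $g=0$.* The ground state is proportional to $\lim_{T\to\infty}U_T\sum_s|s\rangle$. By the Trotter formula, $m_{\phi_y}(t)$ is then a limit of magnetizations of classical ferromagnets. They have a field $b=-\frac12\ln y$ on the first time slice and a bulk field proportional to $g$. The profile $m_+$ corresponds to $b\to\infty$.

The Griffiths–Hurst–Sherman inequality [13] states that, for ferromagnetic pair couplings and nonnegative fields, every second derivative of a magnetization with respect to the fields is nonpositive. Thus $m_+(t)-m_{\phi_y}(t)$ is nonincreasing in $g\ge0$, and it suffices to treat $g=0$.

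(2) *A bound on momentum sums.* Define $\eta(u)>0$ by $2h\cosh\eta=1+h^2+u^2$. Since

$$\prod_{e^{ikN}=\mp1}(2\cosh\eta-2\cos k)=2\cosh N\eta\pm2,$$

we have

$$G(u):=\Sigma[\ln(u^2+\lambda^2)]=2\ln\coth(N\eta/2)>0. \tag{12}$$

For $a>0$, apply $\Sigma$ to the integrals

$$|\lambda|=\frac1\pi\int_0^\infty\ln\Big(1+\frac{\lambda^2}{u^2}\Big)du,\qquad\ln\Big(1+\frac{|\lambda|}a\Big)=\frac1\pi\int_0^\infty\ln\Big(1+\frac{\lambda^2}{u^2}\Big)\frac{a\,du}{a^2+u^2}.$$

Because $G>0$ and $a/(a^2+u^2)\le1/a$, we obtain

$$0\le\Sigma[\ln(1+|\lambda|/a)]\le\Sigma[|\lambda|]/a. \tag{13}$$

(3) *The upper bound.* The condition $h>h_y$ is equivalent to $\alpha>0$, and $\xi=\beta/\alpha$. We claim that

$$0\le1-\kappa\le\xi\Delta/2. \tag{14}$$

For $h\le1$, this follows from (8) and (13) with $a=1/\xi$. For $h>1$, put $x=\xi(h-1)$, which is smaller than one by (7). The signed zero mode gives

$$\Delta=\Sigma[|\lambda|]+2(h-1),\qquad\kappa=\sqrt{\frac{1-x}{1+x}}\;e^{-\Sigma[\ln(1+\xi|\lambda|)]/2}.$$

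The square root lies in $[1-x,1]$, so (14) holds again.

Each remaining factor of $\Lambda_A$ equals $(1-\xi\lambda_k)/(1+\xi\lambda_k)$. It lies in $[-1,1]$ and differs from one by at most $2\xi\lambda_k$. The inequality $1-\prod_ix_i\le\sum_i(1-x_i)$, valid for $x_i\in[-1,1]$, now gives $1-\Lambda_A\le\xi\omega_A/2$. Since the weights are positive,

$$D_{\phi_y}=\sum_Ap_A\frac{1-\Lambda_A}{\omega_A}\le\frac\xi2 .$$

(4) *Sharpness.* For fixed $h<1$, we have $e^{-\eta(u)}\le h$ and $G(u)\le4h^{N-1}e^{-\eta(u)}/(1-h^2)$. The function $e^{-\eta(u)}$ is integrable, so

$$\Delta=\frac1\pi\int_0^\infty G(u)\,du=O(h^N). \tag{15}$$

If $h<h_y$, then $a=-\alpha/\beta$ lies in $(0,1-h)$ by (7). Define $\eta_a$ by $2h\cosh\eta_a=1+h^2-a^2$, so that $0<\eta_a<\ln(1/h)$. Write $\lambda-a=(\lambda^2-a^2)/(\lambda+a)$ and use (12) with $u^2=-a^2$, together with (13). This gives

$$-2\ln\kappa\ge2\ln\coth(N\eta_a/2)-\Delta/a\ge4e^{-N\eta_a}-O(h^N).$$

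Hence $1-\kappa\ge e^{-N\eta_a}$ for large $N$. By (10) and (15), $\partial_g(r_{\phi_y}-r_+)=2D_{\phi_y}$ grows exponentially. ∎

**Remark.** With $y=e^{-2b}$, the threshold reads $h\cosh2b=1$. This is the Hamiltonian limit of Abraham's wetting line [14]. Since $h_y<1$, the critical point is covered for every $y<1$.

### B. Signatures of the two transitions

**Corollary 3.** *Fix $y<1$, and let $I\subset(h_y,\infty)$ be a compact interval containing $1$. At $g=0$, the following hold uniformly over all $y$-polarized bases.*

*(i) For $h\in I$,*

$$\partial_hr_\phi=\frac1{2\pi}\ln\frac1{|h-1|+1/N}+O(1), \tag{16}$$

*where the error bound depends only on $y$ and $I$. In particular, every maximizer of the slope on $I$ lies within $O(1/N)$ of $h=1$.*

*(ii) For $h_y<h<1$, there is $c(h)>0$ with $-\partial_gr_\phi\ge c(h)h^{-N}/N-\xi$. For $h>1$, one has $|\partial_gr_\phi|\le\xi+1/(h-1)$.*

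*Proof.* (i) Let $\mathcal Q=\{\pi/N,3\pi/N,\dots,\pi-\pi/N\}$. Appendix A gives

$$\partial_hr_+=\frac1{hN}\sum_{q\in\mathcal Q}\frac1{\lambda_q}-\frac1{2h(1+h^N)}. \tag{17}$$

The function $\lambda_q^2=(h-1)^2+4h\sin^2(q/2)$ increases on $(0,\pi)$, and $N\lambda_{\pi/N}\ge2\sqrt h$. Therefore

$$\frac1N\sum_q\frac1{\lambda_q}=\frac1{2\pi}\int_{\pi/N}^\pi\frac{dq}{\lambda_q}+O(1)=\frac1{2\pi\sqrt h}\ln\frac1{|h-1|+1/N}+O(1).$$

The product of $h^{-3/2}-1$ with this logarithm is bounded on $I$. Equation (11) now gives (16). Comparing (16) at a maximizer and at $h=1$ locates the peak.

(ii) By spin-flip symmetry, $m_{\phi_1}=0$ and $\langle M\rangle_\Psi=0$. Equation (5) gives $-\partial_gr_+=2\int_0^\infty m_+\,dt=2D_{\phi_1}$. By (9) and (10), this lies between $2/(N\Delta)$ and $2/\Delta$. Use (15) for $h<1$ and $\Delta\ge2(h-1)$ for $h>1$, and then apply (11). ∎

**Remark.** Reference [2] builds resource monotones by optimizing the texture over a set of bases. Infima and suprema preserve a common Lipschitz bound. Thus the minimal and maximal rugosities over *any* set of $y$-polarized bases also differ from $r_+$ by functions that are Lipschitz on $I$, uniformly in $N$.

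## V. Texture outside the polarized class

The condition $y<1$ is necessary. For $\phi_1=|0\rangle^{\otimes N}$, Appendix A gives $\partial_hr_{\phi_1}=-N^{-1}\sum_q\lambda_q^{-1}+O(1)$, so the logarithm in (16) changes sign. Complex amplitudes can have stronger effects.

**Proposition 4.** *Consider the chain at $g=0$. In (i) and (ii), the texture-less state is a uniform product state with Bloch vector $\mathbf n$, and $N\to\infty$ is taken first.*

*(i) If $n_x\ne0$, then as $h\to1$,*

$$\partial_hr_\phi=\frac1{2\pi}\ln\frac1{|h-1|}+\frac14\operatorname{sgn}(h-1)+C_{\mathbf n}+o(1).$$

*(ii) If $n_x=0$ and $n_y\ne0$, there is a false transition at $h_*=2/(1+n_z)>1$, inside the gapped phase. As $h\downarrow h_*$,*

$$\partial_hr_\phi=-\frac{|n_y|}{2\sqrt{h-h_*}}+O(1).$$

*(iii) For a Haar-random basis of the full Hilbert space, $\mathbb E|r_\phi-\ln2|\le2/N$ at every $h$.*

*Proof.* Write $\phi\propto(|0\rangle+z|1\rangle)^{\otimes N}$, now with complex $z$. Equation (A3) gives

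$$r_\phi-r_+\to\ln\frac{1+|z|^2}2-\frac1\pi\int_0^\pi\ln\frac{|\alpha+\beta\lambda_k|}{2h}\,dk \tag{18}$$

whenever the argument of the logarithm stays away from zero.

(i) Here $z^2\notin(-\infty,0]$, so the segment from $z^2$ to $1$ avoids zero. By (7), the bound $|\partial_h\lambda_k|\le1$, and dominated convergence, (18) is continuously differentiable in $h$. The claim follows from (17) and the elliptic-integral asymptotics $\int_0^\pi dk/\lambda_k=\ln(8/|h-1|)+o(1)$.

(ii) Here $z^2=-(1-n_z)/(1+n_z)$, and $\alpha+\beta\lambda_k=\beta(\lambda_k-a)$ with $a=1-hn_z$. Just above $h_*$, we have $0<a<h-1$. The limit of $r_+$ and the integral of $\ln(\lambda_k+a)$ are analytic near $h_*$. The remaining term is

$$-\frac1\pi\int_0^\pi\ln(\lambda_k^2-a^2)\,dk=-\ln h-\operatorname{arcosh}\Big[1+\frac{n_y^2}2(h-h_*)\Big].$$

Differentiating proves the claim.

(iii) The variable $X=2^N|\langle\phi|\Psi\rangle|^2$ has mean one and density $(1-2^{-N})(1-2^{-N}x)^{2^N-2}\le1$. Hence $\mathbb E|\ln X|\le\mathbb EX+\int_0^1|\ln x|\,dx=2$. ∎

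## VI. Conclusion

The texture signatures of the Ising chain are shared by all polarized bases above the threshold $h_y$, however entangled or disordered their texture-less states are. The logarithmic coefficient is exactly $1/2\pi$, and the peak of the slope locates the critical field to within $O(1/N)$. The comparison holds in the non-integrable chain and, under stronger polarization, in every homogeneous ferromagnet. The "almost any basis" statement of Ref. [2] is true at the critical point for uniform product bases and false for the Haar measure on all bases.

Some cases are not covered. Our comparison needs nonnegative amplitudes, so independently Haar-random local bases remain open. For $g<0$, we have only the smaller range of Theorem 1. The gradient bounds control jumps and divergent slopes, but they do not decide whether weaker singularities are basis independent.

## Appendix A: Free-fermion expansion of the profile

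*Diagonalization.* We recall the standard solution at $g=0$ [5, 15]. For $j=0,\dots,N-1$, set $\sigma_j^z=1-2c_j^\dagger c_j$ and $\sigma_j^x=(c_j+c_j^\dagger)\prod_{i<j}\sigma_i^z$. On states of odd or even fermion number, $H$ equals

$$H_{\rm o/e}=-\sum_j\big[(c_j^\dagger-c_j)(c_{j+1}^\dagger+c_{j+1})+h(1-2c_j^\dagger c_j)\big],$$

with $c_N=c_0$ or $c_N=-c_0$, respectively. Define

$$C_k^\dagger=\sqrt{\tfrac2N}\sum_j\cos(kj)\,c_j^\dagger,\qquad S_k^\dagger=\sqrt{\tfrac2N}\sum_j\sin(kj)\,c_j^\dagger,\qquad d^\dagger=\tfrac1{\sqrt N}\sum_jc_j^\dagger .$$

Put $b_k^\dagger=C_k^\dagger S_k^\dagger$ and $e^{2i\theta_k}=(h-e^{-ik})/\lambda_k$, with $0<\theta_k<\pi/2$. The ground state is

$$|\Psi\rangle=\prod_{q\in\mathcal Q}(\cos\theta_q+\sin\theta_q\,b_q^\dagger)|0\rangle .$$

For $A\subseteq\mathcal K$, the odd eigenstate

$$|A\rangle=d^\dagger\prod_{k\in\mathcal K\setminus A}(\cos\theta_k+\sin\theta_k\,b_k^\dagger)\prod_{k\in A}(-\sin\theta_k+\cos\theta_k\,b_k^\dagger)|0\rangle \tag{A1}$$

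has energy $\mathcal E+\omega_A$. The unique lowest odd state is $|\emptyset\rangle$.

*Overlaps.* The even and odd parts of $(|0\rangle+z|1\rangle)^{\otimes N}$, which is proportional to $\phi_y$, are [5]

$$\prod_{q\in\mathcal Q}\big(1+z^2\cot\tfrac q2\,b_q^\dagger\big)|0\rangle,\qquad z\sqrt N\,d^\dagger\prod_{k\in\mathcal K}\big(1+z^2\cot\tfrac k2\,b_k^\dagger\big)|0\rangle. \tag{A2}$$

Using $\lambda_k\cos2\theta_k=h-\cos k$, $\lambda_k\sin2\theta_k=\sin k$ and $2h\cos k=1+h^2-\lambda_k^2$, we find

$$\begin{aligned}\cos\theta_k+z^2\cot\tfrac k2\sin\theta_k&=\frac{(1+h+\lambda_k)(\alpha+\beta\lambda_k)}{4h\lambda_k\cos\theta_k},\\-\sin\theta_k+z^2\cot\tfrac k2\cos\theta_k&=\frac{(1+h-\lambda_k)(\alpha-\beta\lambda_k)}{4h\lambda_k\sin\theta_k}.\end{aligned} \tag{A3}$$

At $z=1$, we have $\alpha=2h$ and $\beta=0$, so $\langle+|A\rangle>0$. Also, $\alpha+\beta\lambda_0=2hz^2$ and $\alpha+\beta\lambda_\pi=2h$. The modes $0$ and $\pi$ in (8) therefore account for the prefactor $z$ in (A2), and

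$$\frac{\langle\phi_y|A\rangle}{\langle\phi_y|\Psi\rangle}=\Lambda_A\frac{\langle+|A\rangle}{\langle+|\Psi\rangle}. \tag{A4}$$

By translation invariance, $m_{\phi_y}(t)=\langle\phi_y|U_t\sigma_0^x|\Psi\rangle/\langle\phi_y|\Psi\rangle$. The vector $\sigma_0^x\Psi$ is odd, and the odd part of $\phi_y$ lies in the span of the states $|A\rangle$. This proves (9) with

$$p_A=\frac{\langle+|A\rangle\langle A|\sigma_0^x|\Psi\rangle}{\langle+|\Psi\rangle},\qquad\sum_Ap_A=m_+(0)=1.$$

Appendix B shows that $p_A>0$.

*Proof of (10).* Let $W(s)$ be $\langle s|\emptyset\rangle/\Psi(s)$, rescaled so that $W(+)=1$. As $t\to\infty$, $e^{\Delta t}m_{|s\rangle}(t)\to p_\emptyset W(s)$. Lemma 1 with $y=0$ and $\chi=|s\rangle$ gives $m_{|s\rangle}\le m_+$, and hence $W\le1$. Since $W$ is odd under a global spin flip, $|W|\le1$.

By (A4), $\mu_t^+(W)-\mu_t^{\phi_y}(W)=(1-\kappa)e^{-\Delta t}$. For $y=1$, this holds with $\kappa=0$ by symmetry. Applying (2) with $w=1$ and integrating gives (10).

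*Proof of (17).* Up to a factor independent of $h$, $\langle+|\Psi\rangle=\prod_q\sin(\theta_q+q/2)$. The definition of $\theta_q$ gives

$$\partial_h\theta_q=-\frac{\sin q}{2\lambda_q^2},\qquad\cot\Big(\theta_q+\frac q2\Big)=\frac{\lambda_q+h\cos q-1}{h\sin q}.$$

Thus $\partial_hr_+=(hN)^{-1}\sum_q(\lambda_q+h\cos q-1)/\lambda_q^2$. Differentiating $\prod_q\lambda_q^2=1+h^N$ gives

$$\sum_q\frac{h-\cos q}{\lambda_q^2}=\frac{Nh^{N-1}}{2(1+h^N)} .$$

Together with $h\cos q-1=h(h-\cos q)-\lambda_q^2$, this proves (17). Similarly, $\langle\phi_1|\Psi\rangle=\prod_q\cos\theta_q$ gives $\partial_hr_{\phi_1}=-N^{-1}\sum_q(\lambda_q-h+\cos q)/\lambda_q^2$, which yields the estimate used in Sec. V.

## Appendix B: Positivity of the spectral weights

Finite-size spin matrix elements are known in product form [16]. We need their signs in the convention (A1), and we derive these directly.

*A number-conserving form.* With indices modulo $N$, the operators

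$$f_j^\dagger=\tfrac12(c_j^\dagger+c_j+c_{-j}^\dagger-c_{-j})$$

obey canonical anticommutation relations, and $f_0=c_0$. A direct calculation gives $[H_{\rm o},f_j^\dagger]=2(hf_{-j}^\dagger-f_{1-j}^\dagger)$. On the full Fock space, therefore,

$$H_{\rm o}=2\sum_{j,l}T_{jl}f_j^\dagger f_l+\text{const},\qquad(Tu)(j)=hu(-j)-u(1-j).$$

The constant vector $N^{-1/2}$ has eigenvalue $h-1$. For $k\in\mathcal K$, the unit vectors

$$u_k^-(j)=\sqrt{2/N}\,\sin(kj+\theta_k),\qquad u_k^+(j)=\sqrt{2/N}\,\cos(kj+\theta_k)$$

have eigenvalues $-\lambda_k$ and $+\lambda_k$. All these eigenvectors are positive at $j=0$.

The corresponding $f$-creation operators are $d^\dagger$, $\sin\theta_kC_k^\dagger+\cos\theta_kS_k$ and $\cos\theta_kC_k^\dagger-\sin\theta_kS_k$. The $f$-vacuum is $\prod_{k\in\mathcal K}S_k^\dagger|0\rangle$. Comparing with (A1), $|A\rangle$ is a Slater determinant of $N/2$ orbitals, up to a sign independent of $A$. These are the constant vector, $u_k^+$ for $k\in A$, and $u_k^-$ for $k\notin A$. Label them $u_\nu$ according to $k=2\pi\nu/N$, with $0\le\nu<N/2$, and call their eigenvalues $\epsilon_\nu$.

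*The state $\sigma_0^x\Psi$.* Conjugation by $\sigma_0^x=c_0+c_0^\dagger$ reverses the two terms of $H_{\rm e}$ containing this operator, so

$$\sigma_0^xH_{\rm e}\sigma_0^x=H_{\rm o}+2h\sigma_0^z .$$

The right side has one-particle matrix $T'=T-2h\,e_0e_0^{\mathsf T}$, where $e_0$ is the unit vector at site $0$. Conjugation preserves quasiparticle energies. The moduli of the eigenvalues of $T'$ are therefore the numbers $\lambda_q$, $q\in\mathcal Q$, each occurring twice.

In the site order $0,1,-1,2,-2,\dots,N/2$, the matrix $T'$ is tridiagonal with nonzero off-diagonal entries. Its spectrum is thus simple and equals $\{\pm\lambda_q\}$. Since $\Psi$ is the unique ground state of $H_{\rm e}$ on the full Fock space, $\sigma_0^x\Psi$ is, up to a phase, the Slater determinant of the eigenvectors $v_q$ of $T'$ with eigenvalues $-\lambda_q$.

*The sign of the overlap.* Taking matrix elements of $T-T'$ gives

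$$\langle u_\nu|v_q\rangle=\frac{2h\,u_\nu(0)v_q(0)}{\epsilon_\nu+\lambda_q}.$$

Cauchy's determinant formula then yields

$$\langle A|\sigma_0^x|\Psi\rangle=\Gamma\,\Big(\prod_\nu u_\nu(0)\Big)\frac{\prod_{\nu'<\nu}(\epsilon_\nu-\epsilon_{\nu'})}{\prod_{\nu,q}(\epsilon_\nu+\lambda_q)},$$

where $\Gamma$ does not depend on $A$.

The moduli $|\epsilon_\nu|$ increase strictly with $\nu$, so the numerator has sign $\prod_{\nu\ge1}(\operatorname{sgn}\epsilon_\nu)^\nu$. Exactly $\nu$ of the numbers $\lambda_q$ are smaller than $|\epsilon_\nu|$, and none equals it, so the denominator has the same sign. Every $p_A$ is therefore a positive multiple of $\Gamma$. As $\sum_Ap_A=1$, all the weights are positive, which completes the proof of Lemma 2. ∎
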